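\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\pf}{\noindent{\em Proof:} }
\newcommand{\epf}{\hspace*{\fill}\rule{1ex}{1.4ex}\medskip}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\slh}{\widehat{\mathfrak{sl}(2)}}
\newcommand{\ek}{e^{\alpha/2}_{(k)}}

\title{The Rogers--Selberg recursions, principal subspaces\\
and a chain of lattice vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Capparelli, Lepowsky and Milas derived the Rogers--Selberg recursions from
exact sequences of principal subspaces of the standard $\slh$--modules. We
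give a short proof of their theorem. The highest weight vectors are placed at
the start of an infinite chain of tensor products of lattice vectors, and
exactness follows from one coefficient comparison and one induction along the
chain. No presentation, basis or character formula is assumed.
\end{abstract}

\section{Introduction}

This note concerns the main theorem of \cite{CLM2}, which extended the level
one result of \cite{CLM1} to all levels. We begin by recalling what it says.

Fix a positive integer $k$. For $0\le i\le k$, let $L_i$ be the standard
$\slh$--module $L(i\Lambda_0+(k-i)\Lambda_1)$, and let $W_i\subset L_i$ be its
principal subspace. Capparelli, Lepowsky and Milas constructed exact sequences
\begin{equation}\label{intro}
0\longrightarrow W_{k-i}\longrightarrow W_i\longrightarrow W_{i-1}
\longrightarrow 0\qquad(0\le i\le k,\ \ W_{-1}=0),
\end{equation}
in which the injection is a lattice translation and the surjection is a
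coefficient of an intertwining operator. The normalized graded dimensions
$\chi_i$ of the $W_i$ therefore satisfy
\begin{equation}\label{RS}
\chi_i(x,q)=\chi_{i-1}(x,q)+(xq)^i\chi_{k-i}(xq,q)
\qquad(0\le i\le k,\ \ \chi_{-1}=0).
\end{equation}
These are the recursions of Rogers and Selberg, on which Andrews based his
treatment of Gordon's identities (see \cite{A1}, \cite{A2}).

The difficulty in (\ref{intro}) is exactness in the middle. In \cite{CLM2} it
is deduced from a presentation of the $W_i$ quoted from Feigin and Stoyanovsky
\cite{FS}. The two shortest complete routes that we know are as follows.
Calinescu, Lepowsky and Milas \cite{CalLM} prove the presentation directly.
They lift the translation maps to generalized Verma modules, and compare the
relations with their translates. Alternatively, one first reduces the monomials
to a spanning set satisfying difference conditions. One then proves linear
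independence by Primc's induction \cite{P}, which uses translations and
intertwining operators, and finally reads off exactness from the bases, as
Jerkovi\'c does in \cite{J}.

In both routes the induction translates a vector back to a highest weight
vector at every step, so the relations, or the basis, must be carried through
the translation. Here we never translate back. We let the generating vector
move along the lattice, and a single ideal of relations then serves for the
whole argument. This removes the liftings, the generalized Verma modules and the
translated relations of the first route. It also removes the ordering of
monomials and the separate spanning and independence theorems of the second.
What remains is Lemma \ref{coefficient} and the one-paragraph proof of Theorem
\ref{annihilator}, which contains the presentation.

The individual ingredients have precedents. The idea of alternating an
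intertwining operator with division by a power of a root vector comes from
\cite{CLM1}, \cite{CLM2}, \cite{CalLM} and \cite{P}. Applying a level one
intertwining operator to a single tensor factor is a device of Georgiev
\cite{Ge} and Primc \cite{P}. The case $m=0$ of the coefficient comparison in
Lemma \ref{coefficient} is in Section 4 of \cite{CalLM}; see also Section 2 of
\cite{FFJMM}. Cyclic modules generated by tensor products of extremal vectors
appear in \cite{FF}, and algebras whose first variables have been deleted appear
in the approach of \cite{BMS} to the Rogers--Ramanujan identities. Our
contribution is to run the induction along one chain of such vectors, and so to
dispense with the steps listed above.

We use the lattice construction of the level one modules, complete reducibility
of their tensor products, and the definition of an intertwining operator. No
result of \cite{CLM2} is used, and neither are the fusion rules.

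\section{Principal subspaces}

Let $\g=\mathfrak{sl}(2,\C)$, with standard basis $x_\alpha,h,x_{-\alpha}$.
Identify $h$ with the root $\alpha$, so that $\langle\alpha,\alpha\rangle=2$.
For $g\in\g$, write $g(n)$ for the action of $g\otimes t^n$, and put
$g(z)=\sum_{n\in\Z}g(n)z^{-n-1}$.

We recall the lattice construction (\cite{FK}, \cite{S}; cf.\ \cite{FLM}). Let
$P=\frac12\Z\alpha$ and
$$V_P=M(1)\otimes\C[P],\qquad M(1)=\C[\alpha(-1),\alpha(-2),\dots].$$
For $\mu\in P$ set
\begin{equation}\label{vertex}
X(\mu,z)=\exp\Big(\sum_{n>0}\frac{\mu(-n)}{n}z^n\Big)
\exp\Big(-\sum_{n>0}\frac{\mu(n)}{n}z^{-n}\Big)e^\mu z^\mu ,
\end{equation}
where $z^\mu$ acts on $M(1)\otimes e^\nu$ as $z^{\langle\mu,\nu\rangle}$. With
$x_{\pm\alpha}(z)=X(\pm\alpha,z)$ we have $V_P=L(\Lambda_0)\oplus L(\Lambda_1)$,
the highest weight vectors being $1$ and $e^{\alpha/2}$. For $\mu=\alpha$ or
$\alpha/2$, normal ordering gives
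\begin{equation}\label{ordering}
\begin{aligned}
X(\mu,z)x_\alpha(w)&=(z-w)^{\langle\mu,\alpha\rangle}
 :\!X(\mu,z)x_\alpha(w)\!:\,,\\
x_\alpha(w)X(\mu,z)&=(w-z)^{\langle\mu,\alpha\rangle}
 :\!X(\mu,z)x_\alpha(w)\!:\,.
\end{aligned}
\end{equation}

Let $\A=\C[y_0,y_1,\dots]$, where $y_n$ has weight $n+1$ and acts on any
$\slh$--module as $x_\alpha(-n-1)$. The principal subspace of a standard module
with highest weight vector $v$ is $\A v$. For $m\ge0$ put
$$u_m=e^{m\alpha/2}\in V_P .$$

\begin{lemma}\label{levelone}
The following hold in $V_P$.
\begin{itemize}
\item[(a)] $x_\alpha(z)^2=0$.
\item[(b)] $x_\alpha(z)u_m=z^m(u_{m+2}+O(z))$. In particular, $y_nu_m=0$ for
$n<m$, and $y_mu_m=u_{m+2}$.
\item[(c)] There is an operator commuting with $\A$ that sends $u_m$ to
$u_{m+1}$.
\end{itemize}
\end{lemma}

\pf For (a), put $\mu=\alpha$ and $w=z$ in (\ref{ordering}). Part (b) is read
off from (\ref{vertex}). By (\ref{vertex}) and (\ref{ordering}), the coefficient
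of $z^{m/2}$ in $X(\alpha/2,z)$ sends $u_m$ to $u_{m+1}$ and anticommutes with
every $x_\alpha(n)$. To obtain (c), follow it by the operator that acts on
$M(1)\otimes e^{r\alpha/2}$ as $(-1)^{\lfloor (r-m-1)/2\rfloor}$. This operator
fixes $u_{m+1}$ and also anticommutes with every $x_\alpha(n)$.
\epf

Now let $\slh$ act diagonally on $V_P^{\otimes k}$. Permutations of the factors
commute with this action. For $m\ge0$ and $0\le i\le k$, define
$$v_{m,i}=u_m^{\otimes i}\otimes u_{m+1}^{\otimes(k-i)},\qquad
K_{m,i}=\{p\in\A\mid p\,v_{m,i}=0\}.$$
By complete reducibility \cite{K}, the vector $v_{0,i}$ generates a copy of
$L_i$. We take it as the highest weight vector of $L_i$, so that
$W_i=\A v_{0,i}$.

Let $I\subset\A$ be the ideal generated by the coefficients of
$y(z)^{k+1}$, where $y(z)=\sum_{n\ge0}y_nz^n$, and put
$$J_{m,i}=I+(y_0,\dots,y_{m-1},\,y_m^{i+1}).$$
The ideals $J_{m,i}$ and $K_{m,i}$ are homogeneous with respect to weight.

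\begin{lemma}\label{chain}
For $m\ge0$ and $0\le i\le k$:
\begin{itemize}
\item[(a)] $J_{m,i}\subset K_{m,i}$.
\item[(b)] $K_{m,i}\subset K_{m,i-1}$ if $i\ge1$.
\item[(c)] If $f\in\A$ and $y_m^if\in K_{m,i}$, then $f\in K_{m+1,k-i}$.
\end{itemize}
\end{lemma}

\pf On $V_P^{\otimes k}$, the series $x_\alpha(z)$ is a sum of $k$ commuting
series of square zero, so $x_\alpha(z)^{k+1}=0$. The operators $x_\alpha(n)$
with $n\ge0$ kill $v_{m,i}$, and hence $y(z)^{k+1}v_{m,i}=0$. By Lemma
\ref{levelone}(b), the elements $y_0,\dots,y_{m-1}$ kill $v_{m,i}$, and
\begin{equation}\label{power}
y_m^i\,v_{m,i}=i!\;u_{m+2}^{\otimes i}\otimes u_{m+1}^{\otimes(k-i)},
\qquad y_m^{i+1}v_{m,i}=0 .
\end{equation}
This proves (a). It also proves (c), because the tensor in (\ref{power}) is
$v_{m+1,k-i}$ with its factors permuted. For (b), apply the operator of Lemma
\ref{levelone}(c) to the $i$th factor of $v_{m,i}$.
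\epf

\begin{lemma}\label{coefficient}
For $m\ge0$ and $0\le i\le k$ we have $y_m^i\,J_{m+1,k-i}\subset J_{m,i}$.
\end{lemma}

\pf The only generator of $J_{m+1,k-i}$ for which this is not evident is
$y_{m+1}^{k+1-i}$. Let $d=(k+1)(m+1)-i$. A monomial of degree $k+1$ outside
$(y_0,\dots,y_{m-1},y_m^{i+1})$ has all its indices at least $m$, and at most
$i$ of them equal to $m$. Its indices therefore add up to at least $d$, with
equality only for $y_m^iy_{m+1}^{k+1-i}$. So, modulo that ideal, the coefficient
of $z^d$ in $y(z)^{k+1}$ is $\binom{k+1}{i}y_m^iy_{m+1}^{k+1-i}$. Hence
$y_m^iy_{m+1}^{k+1-i}\in J_{m,i}$.
\epf

\begin{theorem}\label{annihilator}
For $m\ge0$ and $0\le i\le k$ we have $K_{m,i}=J_{m,i}$.
\end{theorem}

\pf Fix $N$. By Lemma \ref{chain}(a), it suffices to show that every homogeneous
$p\in K_{m,i}$ of weight at most $N$ lies in $J_{m,i}$. This is clear for
$m\ge N$, since $J_{m,i}$ then contains all monomials of weights $1,\dots,N$,
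and $K_{m,i}$ contains no nonzero constant. We use descending induction on $m$
and, for each $m$, ascending induction on $i$. First,
$$p\in J_{m,i}+\A y_m^i .$$
For $i=0$ this is trivial. For $i\ge1$ the right side is $J_{m,i-1}$, which
contains $p$ by Lemma \ref{chain}(b) and induction. Write $p=p'+y_m^if$, with
$p'\in J_{m,i}$ and $f$ homogeneous of weight at most $N$. By Lemma
\ref{chain}(a) and (c), $f\in K_{m+1,k-i}$. By induction $f\in J_{m+1,k-i}$, and
Lemma \ref{coefficient} gives $p\in J_{m,i}$.
\epf

\begin{example}
{\em Since $v_{m,0}=v_{m+1,k}$, the vectors $v_{m,i}$ form a single chain. For
$k=2$ it is
$$u_0\otimes u_0,\quad u_0\otimes u_1,\quad u_1\otimes u_1,\quad
u_1\otimes u_2,\quad u_2\otimes u_2,\quad\dots,$$
and the annihilators are obtained from $I$ by adjoining
$y_0^2,\ y_0,\ y_1^2,\ y_1,\dots$ one at a time. The first three vectors
generate the principal subspaces.}
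\end{example}

\section{Translations and intertwining operators}

We now describe the two maps in (\ref{intro}). The first is the restriction of
the linear automorphism
$$\ek=e^{\alpha/2}\otimes\cdots\otimes e^{\alpha/2}$$
of $V_P^{\otimes k}$. As in \cite{CLM2}, its domain $W_{k-i}$ is realized with
the factors complementary to those of $v_{0,i}$, that is, as $\A v'$ with
$v'=u_1^{\otimes i}\otimes u_0^{\otimes(k-i)}$. Any other placement of the
factors differs from this one by a permutation, which commutes with $\ek$. Let
$\tau$ be the endomorphism of $\A$ given by $y_n\mapsto y_{n+1}$.

\begin{lemma}\label{translation}
For $0\le i\le k$ and $p\in\A$,
$$\ek(p\,v')=\frac1{i!}\,\tau(p)\,y_0^i\,v_{0,i}.$$
The map $\ek$ sends $W_{k-i}$ bijectively onto $y_0^iW_i$.
\end{lemma}

\pf By (\ref{vertex}), $e^{\alpha/2}y_n=y_{n+1}e^{\alpha/2}$ on $V_P$, so
$\ek\,p=\tau(p)\,\ek$. Also
$\ek v'=u_2^{\otimes i}\otimes u_1^{\otimes(k-i)}$, and the formula follows from
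(\ref{power}). The image is all of $y_0^iW_i$ because $\A=\tau(\A)+\A y_0$ and
$y_0^{i+1}v_{0,i}=0$.
\epf

For the second map, regard each $L_j$ as a module for the vertex operator
algebra $L(k\Lambda_0)$ (see \cite{FZ}). Let $h_j$ be its lowest conformal
weight and $T_j$ the corresponding subspace. Thus $T_j$ is the irreducible
$\g$--module of highest weight $k-j$, with highest weight vector $v_{0,j}$.

Let $1\le i\le k$, and let $\Y$ be an intertwining operator \cite{FHL} of type
$\binom{L_{i-1}}{L_{k-1}\ \ L_i}$. For $a\in T_{k-1}$, let $o_\Y(a)$ be the
coefficient of $z^{h_{i-1}-h_{k-1}-h_i}$ in $\Y(a,z)$. This is the coefficient
that carries $T_i$ into $T_{i-1}$. The Jacobi identity gives
\begin{equation}\label{commutator}
[g(n),\Y(a,z)]=z^n\,\Y(g(0)a,z)\qquad(g\in\g,\ n\in\Z,\ a\in T_{k-1}).
\end{equation}
The next fact is standard. We include its proof so that the main theorem is
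established for every nonzero $\Y$.

\begin{lemma}\label{intertwiner}
If $\Y\ne0$, there is a constant $c\ne0$ such that
$$o_\Y(v_{0,k-1})\,p\,v_{0,i}=c\,p\,v_{0,i-1}\qquad\mbox{for all }p\in\A.$$
\end{lemma}

\pf By (\ref{commutator}), $o_\Y(v_{0,k-1})$ commutes with $\A$, so we may take
$p=1$. Let $S$ be the span of the coefficients of all $\Y(a,z)b$ with
$a\in T_{k-1}$ and $b\in T_i$. If $S$ were zero, (\ref{commutator}) would give
$\Y(a,z)=0$ on all of $L_i$ for $a\in T_{k-1}$. This is impossible, because by
the Jacobi identity the kernel of $a\mapsto\Y(a,z)$ is a submodule of the
irreducible module $L_{k-1}$.

The space $S$ is graded, and by (\ref{commutator}) it is stable under the $g(n)$
with $n>0$. These operators kill its lowest nonzero component, which therefore
lies in $T_{i-1}$, since $L_{i-1}$ is irreducible. So the $\g$--module map
$$T_{k-1}\otimes T_i\longrightarrow T_{i-1},\qquad a\otimes b\mapsto o_\Y(a)b,$$
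is nonzero, and hence surjective. The eigenspace of $h$ with eigenvalue $k-i+1$
is spanned by $v_{0,k-1}\otimes v_{0,i}$ on the left and by $v_{0,i-1}$ on the
right. The lemma follows.
\epf

\section{The main theorem and consequences}

We can now prove Theorem 4.2 of \cite{CLM2}. Recall that
$W_i=W(i\Lambda_0+(k-i)\Lambda_1)$, and that $v_{0,k-1}$ is the highest weight
vector of $L((k-1)\Lambda_0+\Lambda_1)$.

\begin{theorem}\label{main}
For $1\le i\le k$ and any nonzero intertwining operator $\Y$ of type
$$\binom{L((i-1)\Lambda_0+(k-i+1)\Lambda_1)}
{L((k-1)\Lambda_0+\Lambda_1)\quad L(i\Lambda_0+(k-i)\Lambda_1)},$$
there is an exact sequence
$$0\longrightarrow W_{k-i}\xrightarrow{\ \ek\ }W_i
\xrightarrow{\ o_\Y(v_{0,k-1})\ }W_{i-1}\longrightarrow0 .$$
Moreover, $\ek:W(k\Lambda_0)\to W(k\Lambda_1)$ is a linear isomorphism.
\end{theorem}

\pf By Lemma \ref{translation}, the first map is injective with image
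$y_0^iW_i$. The case $i=0$ of that lemma is the last assertion. By Lemma
\ref{intertwiner}, the second map is onto $W_{i-1}$, and its kernel is
$K_{0,i-1}\,v_{0,i}$. Theorem \ref{annihilator} gives $K_{0,i-1}=I+\A y_0^i$.
Since $I$ kills $v_{0,i}$, the kernel is $y_0^iW_i$.
\epf

\begin{remark}
{\em Nonzero operators $\Y$ of these types exist by \cite{FZ}; the proof does
not use this. The case $m=0$ of Theorem \ref{annihilator} is the presentation
$W_i\cong\A/(I+\A y_0^{i+1})$ of \cite{FS} and \cite{CalLM}, which was the input
to the proof in \cite{CLM2}.}
\end{remark}

Grade $W_i\cong\A/K_{0,i}$ by polynomial degree $r$ and weight $s$, and put
$$\chi_i(x,q)=\sum_{r,s\ge0}\dim(W_i)_{r,s}\,x^rq^s .$$
This is the series denoted $\chi'_{W_i}$ in \cite{CLM2}.

\begin{corollary}
The series $\chi_i$ satisfy the Rogers--Selberg recursions (\ref{RS}), and
$$\chi_i(x,q)=\sum_{N_1\ge\cdots\ge N_k\ge0}
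\frac{x^{N_1+\cdots+N_k}\,q^{N_1^2+\cdots+N_k^2+N_{i+1}+\cdots+N_k}}
{(q)_{N_1-N_2}\cdots(q)_{N_{k-1}-N_k}(q)_{N_k}},$$
where $(q)_n=(1-q)\cdots(1-q^n)$.
\end{corollary}

\pf By Lemmas \ref{translation} and \ref{intertwiner}, the injection in Theorem
\ref{main} sends bidegree $(r,s)$ to $(r+i,s+r+i)$, and the surjection preserves
bidegree. This gives (\ref{RS}). These recursions have only one solution in
$\C[[x,q]]$ with $\chi_i(0,q)=1$ for all $i$, and Andrews showed that it is given
by the displayed sums (\cite{A1}; \cite{A2}, Chapter 7).
\epf

\end{document}
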